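\documentclass[prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hf}{\hat\phi}
\newcommand{\he}{\hat e}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Interacting fields on $\kappa$--Minkowski space:\\
Noether charges, breaking and restoration of Lorentz symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Noether charges of the massive complex scalar field on
$\kappa$-Minkowski space survive interactions. If the Fourier modes commute,
any non-degenerate quartic interaction leaves exactly five: the $U(1)$ charge,
the angular momentum, and one energy, which is not the energy given by the
covariant calculus. Momentum, boosts and the number of trans-Planckian modes are
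not conserved. Lorentz symmetry is broken at arbitrarily small momenta, also in
the versions of the theory whose free part is invariant. We then show that all
ten Poincar\'e charges are recovered if the statistics is deformed. For every
$n$ and at finite $\kappa$ we construct an explicit unitary map that turns the
$n$-particle $\kappa$-Poincar\'e charges into additive ones. It gives a
covariant Fock space, on which the quartic vertex conserves the ten charges, and
the two-particle exchange in closed form. We also solve exactly a covariant
two-body model whose Born term is this vertex.
\end{abstract}

\maketitle

\section{Introduction}

The coordinates of $\kappa$-Minkowski space \cite{MR,LRZ} obey the
relations\footnote{We set $\kappa=1$, except when discussing the undeformed
limit.}
\be
[\hat x^0,\hat x^i]=i\hat x^i,\qquad [\hat x^i,\hat x^j]=0 .
\ee
They are covariant under the $\kappa$-Poincar\'e Hopf algebra, which makes this
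space the standard setting for models with relativistic symmetry deformed at the
Planck scale. To give such a symmetry a physical meaning one has to find the
quantities that it conserves.

For free fields this has been done. Translational charges were obtained in
\cite{AAAMT}. Freidel, Kowalski-Glikman and Nowak \cite{FKN} then computed all
the translational and Lorentz charges of the covariant differential calculus
(see also \cite{noboost}). They found that in the usual version of the theory
boosts carry modes into a trans-Planckian sector, whose occupation number is
conserved, and that this breaking of Lorentz symmetry disappears if momenta live
on elliptic de Sitter space. Other invariant formulations followed
\cite{AKW,ABKRU}, and ten charges closing the Poincar\'e algebra were
constructed in \cite{BKW}.

In a free theory, however, every function of the momentum gives a conserved
charge. As stressed recently in \cite{MSA}, only interactions can tell which
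charges are protected by a symmetry. The paper \cite{FKN} ends by asking whether
its charges extend to interacting fields, and a positive answer is expected
there and in \cite{FK}. It is known that quartic actions can be invariant in the
Hopf algebraic sense \cite{PW}, and that their vertices contain several
inequivalent composition laws for momenta \cite{AA,DIKN}. To our knowledge the
conserved charges have not been determined. The existing results on charges of
interacting systems concern first-quantized Galilean models with spatial
non-commutativity, at leading order in the deformation \cite{AFF,MSA}.

A second problem left open in \cite{FKN} is that of multiparticle states. Young
and Zegers computed a covariant exchange of two particles to third order in
$1/\kappa$, and conjectured that it exists and is unique \cite{YZ1}. They
treated up to four particles exactly in $1+1$ dimensions \cite{YZ2}. They also
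showed that covariant statistics in $3+1$ dimensions exists as a formal power
series in $1/\kappa$, by means of a cochain twist \cite{YZ3,YZ4}. For the
lightlike deformation there is an exact construction \cite{FM}, but it uses an
$R$-matrix that the timelike deformation lacks \cite{HM}. It has been argued
that in the timelike case there may be no Fock space at all \cite{AK}.

This paper has two main results. The first answers the question of \cite{FKN}
in the negative, with a classification in the spirit of the Coleman--Mandula
theorem \cite{CM}. We consider all charges whose quadratic part is given by a
differential operator, of any order, on the mass shell. We show that a
non-degenerate quartic interaction conserves only the $U(1)$ charge, the three
rotations, and the energy $\log(P_0+P_4)$. Corrections of higher order in the
field cannot rescue any other charge.

The second result is that the ten Poincar\'e charges come back when commuting
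modes are replaced by a covariant Fock space. We construct this space in $3+1$
dimensions for any number of massive scalar particles. Unlike that of
\cite{YZ4}, the construction is explicit, unitary, and valid at finite $\kappa$
for all momenta. It also proves the conjecture of \cite{YZ1} at finite $\kappa$,
with a closed formula.

Section II sets up the theory, and Section III describes the geometry of the
quartic vertex. The charges are classified in Section IV. In Section V we build
the Fock space and study interactions on it. Section VI discusses the results
and their limits, and the Appendix contains two short calculations.

\section{Preliminaries}

We use the conventions of \cite{FKN}, dropping the factors of $2\pi$ in the
measures. The mass $m$ is strictly positive, and we write
\be
m=\sinh\ell,\qquad c=\cosh\ell=\sqrt{1+m^2}.
\ee

\subsection{Momentum space and group theory}

The plane waves $\he_h=e^{ik_i\hat x^i}e^{ik_0\hat x^0}$ form the Borel group
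$G=AN(3)$. In the coordinates $w=e^{k_0}>0$, $\bP=w\mathbf{k}$ we have
\be\label{group}
(w,\bP)(w',\bP')=(ww',\,w'\bP+\bP'),\qquad (w,\bP)^{-1}=(1/w,\,-\bP/w),
\ee
and the left invariant measure is $d\mu=dw\,d^3P/w$. With
\be
P_4=\frac{w^2+1-\bP^2}{2w},\qquad P_0=w-P_4,
\ee
the map $Y(h)=(P_0,\bP,P_4)$ identifies $G$ with the half $P_0+P_4>0$ of de
Sitter space $Y\cdot Y=-P_0^2+\bP^2+P_4^2=1$. The unit element goes to
$O=(0,\mathbf 0,1)$. Left multiplication acts on $Y$ by matrices in the identity
component of $SO(4,1)$ \cite{FKN}, so that
\be\label{dot}
Y(g)\cdot Y(h)=P_4(g^{-1}h).
\ee

The mass shell $\Sigma$ is the zero set of $E=P_\mu P^\mu+m^2=c^2-P_4^2$. Its
equation is
\be\label{shell}
w^2-2P_4\,w+1-\bP^2=0,\qquad P_4=\pm c .
\ee
With $\omega=\sqrt{m^2+\bP^2}$, its connected components are the three sectors
\be
\begin{array}{llll}
\Sigma_+:\quad& P_4=c,\quad & P_0=\omega,\quad & \bP\in\mathbb R^3,\\
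\Sigma_-:& P_4=c, & P_0=-\omega,\quad & |\bP|<1,\\
\Sigma_0:& P_4=-c,\quad & P_0=\omega, & |\bP|>1 .
\end{array}
\ee
On each of them $\bP$ is a coordinate, and
$d\nu=\delta(E)d\mu=d^3P/(2c\,\omega)$. Inversion exchanges $\Sigma_+$ with
$\Sigma_-$ and preserves the trans-Planckian sector $\Sigma_0$.

For a future unit four-vector $u$ and $M>0$ let
\be
\Exp(Mu)=(u\sinh M,\ \cosh M).
\ee
This is the point reached from $O$ along a timelike geodesic of length $M$. The
sector $\Sigma_+$ consists of the points with $M=\ell$. Hence, as $h$ runs over
$\Sigma_+$, the point $Y(gh)$ runs over all points at proper time $\ell$ to the
future of $Y(g)$. If $Y(g)=\Exp(Lu')$, then in the rest frame of $u'$ these
points are
$$
c\,Y(g)+m\,(\cosh\zeta\cosh L,\ \bm\Omega\sinh\zeta,\ \cosh\zeta\sinh L),
\qquad \zeta\ge0,\quad |\bm\Omega|=1 .
$$
Their time component is positive and their last component is at least
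$\cosh(L+\ell)$. We obtain the reverse triangle inequality
\be\label{triangle}
Y(g)=\Exp(Lu'),\quad h\in\Sigma_+\quad\Longrightarrow\quad
Y(gh)=\Exp(Mu)\ \text{ with }\ M\ge L+\ell .
\ee

\subsection{Lorentz transformations}

The rotations $M_i$ and boosts $N_i$ act on functions of $h$ as the vector
fields that generate the linear Lorentz transformations of $Y(h)$. Their
coproducts are \cite{MR}
\be
\Delta M_i=M_i\otimes1+1\otimes M_i,\qquad
\Delta N_i=N_i\otimes1+e^{-k_0}\otimes N_i+\epsilon_{ijk}k_j\otimes M_k,
\ee
and that of a function of momenta is $\Delta f(g,h)=f(gh)$. Thus $\Delta N_i$ is
a vector field on $G\times G$. By its form it acts linearly on $Y(g)$, and since
$\Delta$ is an algebra homomorphism it acts in the same way on $Y(gh)$.
Iterating, we find that on $n$ momenta the Lorentz algebra acts by one and the
same linear transformation on all the partial products
\be\label{partial}
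Y_j=Y(h_1\cdots h_j),\qquad j=1,\dots,n .
\ee
This is equivalent to the description by Iwasawa decomposition used in
\cite{AK}.

\subsection{Fields and interacting action}

A field is $\hf=\int d\mu\,\phi(h)\he_h$, with $\phi$ complex valued. The modes
of its conjugate are $\phi^\dagger(h)=w^{-3}\,\overline{\phi(h^{-1})}$. The
integral is defined by $\int\he_h=\delta(h)$. It is cyclic up to a positive
factor,
\be\label{cyclic}
\delta(gh)=w(g)^3\,\delta(hg).
\ee
We consider real actions
\be\label{action}
S=\int d\mu\,E\,|\phi|^2-S_{\rm int},\qquad
S_{\rm int}=S_4+\text{terms of higher degree}.
\ee
Each term of $S_{\rm int}$ is the integral of a product of equally many factors
$\hf$ and $\hf^\dagger$. It may be weighted by any smooth rotation invariant
function of the momenta, so derivative couplings are allowed. By (\ref{cyclic})
the quartic term can be written as
\be\label{S4}
S_4=\int\prod_{j=1}^4d\mu(h_j)\,\delta(h_1h_2h_3h_4)
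\left[A\,\phi(h_1)\phi(h_2)\phi^\dagger(h_3)\phi^\dagger(h_4)
+A'\,\phi(h_1)\phi^\dagger(h_2)\phi(h_3)\phi^\dagger(h_4)\right],
\ee
where $A'\delta$ is taken symmetric under the cyclic shift by two places. The
basic example is
\be\label{example}
S_4=\lambda_1\int\hf^\dagger\hf^\dagger\hf\hf
+\lambda_2\int\hf^\dagger\hf\hf^\dagger\hf .
\ee
In this case $A$ and $A'$ are positive functions multiplied by $\lambda_1$ and
$\lambda_2$, respectively.

\subsection{Scattering solutions}

Define the source $J$ by $\delta S_{\rm int}=2\re\int
d\mu\,\overline{\delta\phi}\,J$. The field equation is $E\phi=J$. The incoming
and outgoing waves are functions on $\Sigma$, defined by the usual Yang--Feldman
equations
\be\label{YF}
\phi=a_{\rm in}\,\delta(E)+\frac{J}{E+i0s}
=a_{\rm out}\,\delta(E)+\frac{J}{E-i0s}.
\ee
Here $s=\pm1$ is the sign with which a sector enters the symplectic form of
\cite{FKN}. We will use only that it is constant on each sector. From (\ref{YF})
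we get
\be\label{inout}
a_{\rm out}-a_{\rm in}=-2\pi i\,s\,J|_\Sigma .
\ee

\section{More on the quartic vertex}

In this section we study the set of on-shell momenta allowed by the vertex
(\ref{S4}). We will represent covectors on $\Sigma$ by straight lines in
$\mathbb R^4$. These are the worldlines of relative locality \cite{RL,GM}, used
here only as a tool.

\subsection{Covectors and lines}

Evaluating a covector $\xi=\xi_w\,dw+\bm\xi\cdot d\bP$ at $h\in G$ on the
generators of left and of right multiplication gives, by (\ref{group}),
\be\label{xy}
x(\xi)=w\,(\xi_w,\ \bm\xi),\qquad y(\xi)=(w\xi_w+\bP\cdot\bm\xi,\ \bm\xi).
\ee
Both maps are linear isomorphisms from $T_h^*G$ to $\mathbb R^4$. A product $gh$
does not change under $(g,h)\to(gg',g'^{-1}h)$. Therefore the pull-back
$(\xi,\xi')$ of a covector at $gh$ satisfies
\be\label{meet}
y(\xi)=x(\xi'),
\ee
and this common value is in one-to-one linear correspondence with the covector.

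A covector on $\Sigma$ is a covector on $G$ modulo the normal
$\xi_\perp=P_0\,dw-\bP\cdot d\bP$. Using (\ref{shell}) we find
\be
x(\xi_\perp)=w\,\sn(h),\qquad
y(\xi_\perp)=(wP_4-1,\,-\bP)=-w\,\sn(h^{-1}),\qquad \sn(h)\equiv(P_0,-\bP).
\ee
A covector in $T_h^*\Sigma$ thus defines an {\em $x$-line} with direction
$\sn(h)$ and a {\em $y$-line} with direction $\sn(h^{-1})$. The vector $\sn(h)$
lies on a hyperboloid of mass $m>0$, so the map from $h$ to its direction is a
local diffeomorphism. Hence either line determines, locally, both $h$ and the
covector.

We call a pair $(g,h)\in\Sigma^2$ {\em transverse} if $\sn(g^{-1})$ and $\sn(h)$
are not parallel. At such a pair the product map $\Sigma^2\to G$ is a
submersion. Indeed, a covector that annihilates the image of its differential
pulls back to a pair of normals, and these must vanish by (\ref{meet}).

\subsection{Regular configurations}

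A {\em regular configuration} is a point of $\Sigma^4$ with $h_1h_2h_3h_4=1$ in
which the four cyclically adjacent pairs are transverse. The set $R$ of these
points is invariant under cyclic shifts and under the map
$(h_1,\dots,h_4)\to(h_4^{-1},\dots,h_1^{-1})$. We need three facts about it.

\medskip
(i) {\em $R$ is a manifold of dimension eight. Its projection on any adjacent
pair is a submersion onto the set of transverse pairs. If $(\xi_1,\dots,\xi_4)$
is conormal to $R$ in $\Sigma^4$, the $y$-line of $\xi_j$ meets the $x$-line of
$\xi_{j+1}$. Over each point of $R$ the meeting point takes every value in
$\mathbb R^4$.}

\smallskip
Since $(h_3,h_4)$ is transverse, the equation $h_3h_4=(h_1h_2)^{-1}$ can be
solved smoothly with two free parameters. This gives the dimension and the
submersion. The conormal vectors are the pull-backs of covectors at the unit
element by the fourfold product, so the claims about lines follow from
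(\ref{meet}). It remains to show that every transverse pair $(g,h)$ occurs. The
solutions of $g'h'=gh$ form a surface through $(g,h)$. Any other nearby point of
this surface is transverse and has $g'\ne g$, $h'\ne h$. Nearby distinct points
of $\Sigma$ have different directions $\sn$, and therefore
\be\label{grazing}
(g,\ h,\ h'^{-1},\ g'^{-1})\in R .
\ee

\medskip
(ii) {\em Call a point of $R$ simple if the product of the $h_j$ differs from
$1$ in each of the five other cyclic orders. The simple points are open and
dense in $R$.}

\smallskip
Each of the other orders defines a closed subset of $R$, and we must show that
it has no interior. Four of these orders arise by exchanging two adjacent
momenta. The two momenta must then commute, that is $(w'-1)\bP=(w-1)\bP'$. Where
$\bP\times\bP'\neq0$ this forces $w=w'=1$. So it holds on no open subset of
$\Sigma^2$, and by (i) on no open subset of $R$.

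The fifth order is $h_4h_3h_2h_1=1$. Suppose that this holds on an open subset
of $R$, where by (i) we may assume $w_1w_2\ne1$. If we fix $h_3$ and $h_4$, the
pair $(h_1,h_2)$ runs over a surface on which both $h_1h_2$ and $h_2h_1$ are
constant. So $w_1w_2$, $w_2\bP_1+\bP_2$ and $\bP_1+w_1\bP_2$ are constant. These
conditions make $w_2,\bP_1,\bP_2$ smooth functions of $w_1$, which is impossible
on a surface.

\medskip
(iii) {\em There are regular configurations in the sectors $(-,+,+,0)$, and in
the sectors $(-,-,+,0)$.}

\smallskip
Take a transverse pair $h_2,h_3\in\Sigma_+$ and write $Y(h_2h_3)=\Exp(Mu)$. If
$g\in\Sigma_+$ has rapidity $\eta$ relative to $u$, then by (\ref{dot})
$$
P_4(g^{-1}h_2h_3)=c\cosh M-m\sinh M\cosh\eta .
$$
This decreases from $\cosh(M-\ell)$ to $-\infty$, so it equals $-c$ for some
$g$. Put $h_1=g^{-1}\in\Sigma_-$ and $h_4=(h_1h_2h_3)^{-1}\in\Sigma_0$. The pair
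$(h_1,h_2)$ is transverse, because $g=h_2$ would give $P_4=+c$. For $(h_3,h_4)$
and $(h_4,h_1)$ we compare a vector $\sn$ of $\Sigma_-$, which has $|\bP|<1$,
with one of $\Sigma_0$, which has $|\bP|>1$. They have the same mass, so they
are not parallel. This gives the first configuration. Reversing it with
inversion and shifting cyclically gives the second.

\subsection{A property of lines}

We will also use an elementary fact of projective geometry.

\medskip
(iv) {\em Consider two continuous families of lines in $\mathbb R^4$, each
parametrized by its directions, and let the directions fill two disjoint open
sets. If every line of one family meets every line of the other, then all the
lines pass through one point.}

\smallskip
Take two lines of the first family. If they were skew, every line of the second
family would lie in the hyperplane that they span, and its directions could not
fill an open set. So they meet at a point $B$ and span a plane. A line of the
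second family that misses $B$ lies in this plane. Hence a dense set of lines of
the second family passes through $B$, and by continuity all of them do.
Exchanging the roles of the two families completes the proof.

\section{Conserved charges of the interacting field}

\subsection{Generalities}

By a {\em charge} we mean a real functional of the asymptotic wave of the form
\be\label{charge}
Q(a)=\int_\Sigma d\nu\ s\,\bar a\,Da+\text{terms of higher degree in }a ,
\ee
where $D$ is a formally self-adjoint differential operator on $\Sigma$, of
finite order, with smooth coefficients. All the charges of \cite{FKN} are of
this type. For the momenta ${\cal P}_A$ the operator $D$ is multiplication by
$\pm P_A(h^{-1})$. For rotations and boosts it has order one.\footnote{The
boundary term of the boost charge of \cite{FKN} sits at $w=0$. It vanishes on
the compactly supported waves that we use.} For the number of trans-Planckian
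modes it is a multiple of the characteristic function of $\Sigma_0$.

The charge is {\em conserved} if $Q(a_{\rm out})=Q(a_{\rm in})$. We require this
order by order in the amplitudes of the incoming wave packets, which are smooth
and compactly supported on $\Sigma$. The interaction is {\em non-degenerate} if
$A$ or $A'$ is non-zero on a dense subset of $R$. The example (\ref{example}) is
non-degenerate unless $\lambda_1=\lambda_2=0$. We are going to prove the
following statement.

\medskip
{\em For a non-degenerate interaction the quadratic part of every conserved
charge is given by}
\be\label{main}
D=\alpha+\beta\,k_0+\bm\vartheta\cdot\mathbf M,\qquad
\mathbf M=-i\,\bP\times\partial_{\bP},
\ee
{\em with five real constants $\alpha,\beta,\bm\vartheta$ common to the three
sectors. Conversely, these five quadratic charges are conserved.}
\medskip

The converse is the ordinary Noether theorem. The operators (\ref{main}) are
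defined on all of $G$, are symmetric with respect to $d\mu$, and commute with
$E$. The variation $\delta\phi=iD\phi$ leaves $S_{\rm int}$ invariant. Write
(\ref{YF}) as $\phi=a\,\delta(E)+{\rm PV}(J/E)$ with $a=(a_{\rm in}+a_{\rm
out})/2$. The principal value does not contribute to $\re\int
d\mu\,\overline{iD\phi}\,J$, because $D\,{\rm PV}(1/E)$ is symmetric. So
(\ref{inout}) gives
$$
Q(a_{\rm out})-Q(a_{\rm in})=4\pi\re\int d\nu\,\overline{iDa}\,J
=2\pi\,\delta S_{\rm int}=0
$$
whenever the scattering solution exists and these integrals converge.

For the direct statement we need only the lowest order. Let
$V(a)=S_4[a\,\delta(E)]$. The difference (\ref{inout}) is at least cubic in
$a_{\rm in}$, so the higher terms of (\ref{charge}) do not contribute to
$Q(a_{\rm out})-Q(a_{\rm in})$ at quartic order. At this order conservation says
that
\be\label{ward0}
\frac{d}{dt}V(a+it\,Da)\Big|_{t=0}=0 .
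\ee

Choose a term of (\ref{S4}) whose coefficient is non-zero on a dense subset of
$R$. It assigns to each of the four legs a type, $\phi$ or $\phi^\dagger$, and
leg 1 is of type $\phi$. Take a simple point of $R$ at which the coefficient
does not vanish, and test functions $f_j$ supported close to $h_j$. Let $a$ be
the sum of $\varepsilon_jf_j$ over the legs of type $\phi$ and of
$\bar\varepsilon_jf_j^\dagger$ over those of type $\phi^\dagger$. Because the
point is simple, only one cyclic order contributes to the coefficient of
$\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ in (\ref{ward0}). This
coefficient is a convergent integral, and we obtain
\be\label{ward}
\int_R d\varpi\,(D_1+D_2+D_3+D_4)F=0,\qquad F=f_1\otimes\cdots\otimes f_4 .
\ee
Here $d\varpi$ is a smooth density without zeros. On a leg of type $\phi$ we
have $D_j=iD$, and on a leg of type $\phi^\dagger$ we have
$D_jf=(iDf^\dagger)^\dagger$, a differential operator of the same order. By
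linearity and density, (\ref{ward}) holds for all test functions $F$ supported
near the chosen point of $\Sigma^4$.

Let $r$ be the order of $D$, and $\sigma_j$ the symbol of order $r$ of $D_j$.
Insert $F=F_0\,e^{it\psi}$ in (\ref{ward}), with $\psi$ real and vanishing on
$R$. The result is a polynomial in $t$. Its coefficient of degree $r$ vanishes
for every $F_0$, and $d\psi$ can be any conormal vector. Therefore
\be\label{symbol}
\sigma_1(\xi_1)+\sigma_2(\xi_2)+\sigma_3(\xi_3)+\sigma_4(\xi_4)=0
\qquad\text{on the conormal bundle }{\cal C}\text{ of }R .
\ee
By (ii) we have derived this over a dense subset of $R$, so by continuity it
holds over all of $R$.

We now solve (\ref{symbol}) near a point of $R$, for arbitrary smooth functions
$\sigma_j$ that are homogeneous polynomials of degree $r$ on the fibres. We may
take them real, by treating real and imaginary parts separately.

\subsection{The motion of lines}

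The manifold $\cal C$ is Lagrangian and $\sum\sigma_j$ vanishes on it. So the
Hamiltonian flow of $\sum\sigma_j$ preserves $\cal C$. This flow moves each leg
independently of the others.

Fix $z\in\mathbb R^4$. For each $h_2$ there is exactly one covector in
$T^*_{h_2}\Sigma$ whose $x$-line contains $z$. Let it evolve under the flow of
$\sigma_2$, and consider the curves $z(t)$ that start at $z$ and stay on the
moving line. Their initial velocities fill a line $W_2(h_2,z)$ with direction
$\sn(h_2)$. In the same way $\sigma_1$ and the $y$-lines of leg 1 define a line
$W_1(h_1,z)$ with direction $\sn(h_1^{-1})$.

By (i), for all $h_1,h_2$ in small neighbourhoods of the given momenta there is
a point of $\cal C$ at which the lines of legs 1 and 2 meet at $z$. They
continue to meet under the flow, and the velocity of the meeting point belongs
to both $W_1(h_1,z)$ and $W_2(h_2,z)$. By (iv) all the lines $W_1(h_1,z)$ and
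$W_2(h_2,z)$ then pass through a single point $B(z)$. In other words, {\em both
families of lines are dragged along by one vector field $B$ on $\mathbb R^4$}.
Either family determines $B$.

The point $B(z)$ is the intersection of two non-parallel lines that depend
smoothly on $z$, so $B$ is smooth. If $(h(t),\xi(t))$ is a trajectory of
$\sigma_2$, then so is $(h(b^{r-1}t),b\,\xi(b^{r-1}t))$ for $b>0$. Hence
$B(bz)=b^rB(z)$, and $B$ is a homogeneous polynomial of degree $r$.

To describe the covectors whose $x$-line contains $z$ we use the forms
\be
\theta^0=\frac{dw}{w},\qquad \theta^i=\frac{dP^i}{w},\qquad
d\theta^0=0,\qquad d\theta^i=-\theta^0\wedge\theta^i ,
\ee
restricted to $\Sigma$. By (\ref{xy}) these covectors are the values of
$\theta_z=z_0\theta^0+z_i\theta^i$. Note that the $\theta^i$ form a coframe on
$\Sigma$.

\subsection{Energy and momentum}

Let $r=0$. Then $\sigma_2$ is a function on $\Sigma$, its flow shifts covectors
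by $-t\,d\sigma_2$, and $B=(B_0,\mathbf B)$ is constant. Thus
$d\sigma_2=-\theta_B$. This form must be closed, which means that
$dw\wedge(\mathbf B\cdot d\bP)=0$. On $\Sigma$ we have $dw=\bP\cdot d\bP/P_0$,
so $\mathbf B\times\bP=0$ on an open set, and $\mathbf B=0$. By cyclic symmetry
the same holds for every leg, and
\be\label{r0}
\sigma_j=\alpha_j+\beta\,k_0 .
\ee
The constant $\beta$ is the same for all legs. Indeed $x(dk_0)=y(dk_0)=e_0$,
where $e_0=(1,\mathbf 0)$, so two adjacent legs both give $B=-\beta e_0$.

The step that fails in the commutative theory is the closedness condition: there
all the invariant forms are closed, and one finds the four momenta.

\subsection{Lorentz transformations}

Let $r=1$. Then $\sigma_2(\xi)=\xi(X)$ for a vector field $X$ on $\Sigma$, and
the flow of $\sigma_2$ is the cotangent lift of that of $X$. To first order in
$t$ it carries $\theta_z$ to $\theta_{z+tB(z)}$, with $B$ linear. So there is a
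constant matrix $C$ such that
\be\label{lie}
{\cal L}_X\theta^a=C^a{}_b\,\theta^b,\qquad a,b=0,\dots,3 .
\ee
Taking the exterior derivative of this equation for $a=i$ we get
$$
-({\cal L}_X\theta^0)\wedge\theta^i-C^i{}_j\,\theta^0\wedge\theta^j
=-C^i{}_j\,\theta^0\wedge\theta^j .
$$
Since the $\theta^i$ form a coframe, ${\cal L}_X\theta^0=0$. That is,
$Xw=\gamma w$ with $\gamma$ constant. Now (\ref{lie}) reads
$d(XP^i)=C^i{}_0\,dw+(C^i{}_j+\gamma\delta^i_j)\,dP^j$, so
$$
X\bP=K\bP+w\,\mathbf b+\mathbf b'
$$
with a constant matrix $K$ and constant vectors $\mathbf b,\mathbf b'$.

The field $X$ is tangent to the shell. Applying it to (\ref{shell}) and then
eliminating $w^2$ with (\ref{shell}) gives
\be
w\,(\gamma P_4-\mathbf b\cdot\bP)
+\gamma(\bP^2-1)-\bP\cdot K\bP-\mathbf b'\cdot\bP=0 .
\ee
The function $w=P_4\pm\sqrt{m^2+\bP^2}$ is not rational in $\bP$ on any open
set. Its coefficient must therefore vanish, so $\gamma=0$ and $\mathbf b=0$. It
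follows that $\mathbf b'=0$ and that $K$ is antisymmetric. Thus {\em $X$ is a
rotation}.

A rotation acts on $x$ and on $y$ by rotating their spatial parts. So $B$ is the
generator of this rotation, and the rotation is the same on all four legs.

\subsection{Charges of higher order}

Let $r\ge2$. The points $z(t)+b\,\sn(t)$ of a moving line have velocities that
are affine in $b$. Hence $(\sn\cdot\partial)^2B(z)$ is parallel to $\sn$. This
is a polynomial condition on $\sn$ that holds on an open cone, so it holds for
all $\sn$. A quadratic map that is everywhere parallel to its argument is a
linear form times that argument. Therefore
$$
\partial_a\partial_b B^e=\delta^e_a\,\zeta_b(z)+\delta^e_b\,\zeta_a(z).
$$
Given $a$ and $b$, choose $e$ different from both. Then $\partial_a\partial_b
B^e=0$ and $\partial_e\partial_bB^e=\zeta_b$ (no sum), so that
$\partial_a\zeta_b=0$. The third derivatives of $B$ vanish, and $B=0$ for
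$r\ge3$.

For $r=2$ we have $B=\zeta(z)\,z$, where now $\zeta(z)=\zeta_az^a$. The
functions $\sum k_0(h_j)$ and $\sum\sigma_j$ both vanish on $\cal C$, and so
does their Poisson bracket. Hence the functions $\{k_0,\sigma_j\}$ solve
(\ref{symbol}) with $r=1$. The flow of $k_0$ translates lines along $e_0$, so
the vector field of this solution is, up to sign,
$$
\partial_0B=\zeta_0\,z+\zeta(z)\,e_0 .
$$
By the previous subsection it generates a spatial rotation. It must then vanish
at $z=e_0$, which gives $\zeta_0=0$. It must also have no component along $e_0$,
which gives $\zeta=0$.

So $B=0$ for every $r\ge2$. The lines do not move, the Hamiltonian vector field
of $\sigma_2$ vanishes, and by homogeneity $\sigma_2=0$. The same holds for the
other legs.

\subsection{The complete list of charges}

By (i) every point of $\Sigma$ is the first leg of a regular configuration. The
last subsection then shows that $D$ has order at most one, and its part of order
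one is locally a rotation. Any two points of $\Sigma$ form transverse pairs with
a common second leg, so the rotation is the same everywhere. Its coefficients
are real because $D$ is self-adjoint.

We subtract the corresponding conserved charge and apply (\ref{symbol}) with
$r=0$ to what remains. By (\ref{r0}), and the same argument with a common second
leg, the remainder is $\beta k_0$ plus a constant $\alpha_+$, $\alpha_-$ or
$\alpha_0$ on each sector. We subtract $\beta k_0$ too.

In (\ref{symbol}) a leg of type $\phi$ now contributes $i\alpha(h)$, and a leg
of type $\phi^\dagger$ contributes $-i\alpha(h^{-1})$. The two configurations of
(iii) differ only in the sector of the second leg, so $\alpha_+=\alpha_-$. After
we subtract this multiple of the $U(1)$ charge only the fourth leg contributes,
and therefore $\alpha_0=\alpha_+$. This completes the proof of (\ref{main}).

Let us draw the consequences. Of the eleven charges ${\cal P}_A$, ${\cal
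M}_{ij}$, ${\cal N}_i$ of \cite{FKN}, only the three ${\cal M}_{ij}$ are
conserved. The failure of ${\cal P}_0$ is easy to see directly. In a collision
$1+2\to3+4$ of modes of $\Sigma_+$ the vertex imposes $w_1w_2=w_3w_4$ with
$w=c+\omega$, that is
\be
c\,(\omega_1+\omega_2-\omega_3-\omega_4)=\omega_3\omega_4-\omega_1\omega_2 .
\ee
The number of trans-Planckian modes is not conserved either. The stability
argument of \cite{FKN}, which rests on this number, is thus not available for
the interacting field.

The loss of momentum and boosts has nothing to do with the boundary of momentum
space. The derivation of (\ref{symbol}) and its solution are local. Near the
first leg of any point of $R$ at which $A$ or $A'$ is non-zero they already give
(\ref{main}). In (\ref{grazing}) we can take $g\in\Sigma_+$, with $h\in\Sigma_+$
for the term $A$ or $h\in\Sigma_-$ for the term $A'$, and with all spatial
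momenta as small as we like. Then only slow modes of $a$ in $\Sigma_+$ are
involved.

On these modes the elliptic de Sitter version of \cite{FKN} and the versions of
\cite{AKW,ABKRU,BKW} have the same product as (\ref{action}). A positive
rotation invariant weight in the kinetic term, as in \cite{BKW}, is absorbed
into $A$ and $A'$ by rescaling $\phi$. So a non-degenerate interaction of
commuting modes breaks Lorentz symmetry in all these versions as well.

\section{Multiparticle states and restoration of Lorentz symmetry}

Each ordering in the vertex is covariant by itself. Commuting modes, however,
force a sum over orderings, and the plain flip of two momenta does not commute
with the coproduct. In this section we replace the flip by a covariant action of
the permutation group. As in \cite{YZ1}, particles are described by ${\cal
H}=L^2(\Sigma_+,d\nu)$, and the sector $\Sigma_0$ is not used. Antiparticles can
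be included as a second copy of $\cal H$, since the construction acts only on
momenta.

\subsection{States as polygons}

By (\ref{partial}) and (\ref{triangle}), a point of $\Sigma_+^n$ is the same
thing as a future directed broken geodesic $O,Y_1,\dots,Y_n$ in de Sitter space,
with sides of length $\ell$. The total momentum given by the coproduct is the
end point $Y_n$. The Lorentz group moves the polygon rigidly. It does so for all
rapidities, since the future of $O$ lies inside $G$.

Given $Y_{j-1}$, the measure $d\nu(h_j)$ is a fixed multiple of the Riemannian
volume on the hyperboloid of possible points $Y_j$. So the product measure is
Lorentz invariant, and the Lorentz group acts unitarily on ${\cal H}^{\otimes
n}$. Its six generators and the four components $(Y_n)_\mu$ are the ten
$\kappa$-Poincar\'e charges.

\subsection{Exchange of two particles}

Let $Y_2=\Exp(Mu)$, with $M\ge2\ell$. In the rest frame of $u$ the conditions
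$O\cdot Y_1=Y_1\cdot Y_2=c$ give
\be\label{cm}
Y_1=\left(c\tanh\frac M2,\ \ \bm\Omega\,\sqrt{1-\frac{c^2}{\cosh^2(M/2)}}\,,\ \
c\right),\qquad |\bm\Omega|=1 .
\ee
Consider a continuous Lorentz covariant map of $\Sigma_+^2$ that preserves the
total momentum. For $M>2\ell$ it must send $\bm\Omega$ to a unit vector that is
fixed by the rotations around $\bm\Omega$, that is to $\pm\bm\Omega$. By
continuity the sign is constant. So {\em apart from the identity there is
exactly one such map}, namely $\tau:\bm\Omega\to-\bm\Omega$. In an arbitrary
frame it reads $Y_1\to2c\,(O+Y_2)/(1+O\cdot Y_2)-Y_1$, or
\be\label{tau}
\tau(g,h)=(g',\ g'^{-1}gh),\qquad
P_\mu(g')=\frac{2c}{1+P_4(gh)}\,P_\mu(gh)-P_\mu(g).
\ee
This map is an involution, preserves both masses, and becomes the flip as
$\kappa\to\infty$. These are the properties conjectured in \cite{YZ1}. In the
Appendix we compare (\ref{tau}) with the series found there.

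\subsection{Linearization of the charges}

Let $H_\ell$ be the ordinary positive hyperboloid of mass $\ell$ in Minkowski
space. The main statement of this section is the following.

\medskip
{\em For every $n$ there is an explicit real analytic, Lorentz covariant
diffeomorphism $\Psi_n:\Sigma_+^n\to H_\ell^n$,
$(h_1,\dots,h_n)\mapsto(p_1,\dots,p_n)$, such that}
\be\label{linear}
Y(h_1\cdots h_n)=\Exp(p_1+\dots+p_n).
\ee
\medskip

The idea is to cut the polygon along the diagonals from $O$, and to replace each
triangle by the flat triangle with the same sides. Comparing curved and flat
polygons through their diagonals is familiar from hyperbolic geometry
\cite{KMT}.

We put $\Psi_1=\Exp^{-1}\circ\,Y$, so that $p_\mu=(\ell/m)P_\mu$, and proceed by
induction. Let $(p'_1,\dots,p'_n)=\Psi_n(h_1,\dots,h_n)$ and $\sum p'_j=Lu'$.
Then $Y_n=\Exp(Lu')$ and $Y_{n+1}=\Exp(Mu)$, with $M\ge L+\ell$. The condition
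$Y_n\cdot Y_{n+1}=\cosh\ell$ fixes the rapidity $\eta$ between $u$ and $u'$:
\be\label{cos1}
2\sinh^2\frac\eta2=\frac{\cosh(M-L)-\cosh\ell}{\sinh L\,\sinh M}.
\ee
In a flat triangle with sides $L,\ell,M$ the corresponding rapidity $\tilde\eta$
is given by
\be\label{cos2}
2\sinh^2\frac{\tilde\eta}2=\frac{(M-L)^2-\ell^2}{2LM}.
\ee
With ${\rm sh}(x)=\sinh x/x$, these two formulas imply
\be\label{chi}
\sinh\frac{\tilde\eta}2=\chi\,\sinh\frac\eta2,\qquad
\chi^2=\frac{{\rm sh}(L)\,{\rm sh}(M)}
{{\rm sh}\!\left(\frac{M-L+\ell}2\right){\rm sh}\!\left(\frac{M-L-\ell}2\right)}.
\ee
Let $\Lambda$ be the boost in the plane of $u$ and $u'$ that changes the
rapidity of $u'$ relative to $u$ from $\eta$ to $\tilde\eta$,
\be\label{boost}
\Lambda=\exp\left(\frac{\tilde\eta-\eta}{\sinh\eta}\,Z\right),\qquad
Zp=u\,(u'\cdot p)-u'\,(u\cdot p).
\ee
We define $\Psi_{n+1}$ by
\be\label{step}
p_j=\Lambda p'_j\quad(j\le n),\qquad p_{n+1}=Mu-L\,\Lambda u' .
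\ee

By (\ref{cos2}) the vector $p_{n+1}$ has mass $\ell$. It is future directed
because $M>L$. The sum of all the $p_j$ is $Mu$, which is (\ref{linear}), and
covariance is manifest. The function $\chi$ is positive and analytic. By
(\ref{chi}) the coefficient in (\ref{boost}) is analytic and even in $\eta$, and
hence analytic in $\cosh\eta=-u\cdot u'$. So $\Psi_{n+1}$ is analytic, also
where the triangle degenerates.

To invert the map, start from $(p_1,\dots,p_{n+1})$. The sums of the first $n$
and of all $n+1$ vectors give $L$, $M\ge L+\ell$, $u$, $\Lambda u'$ and
$\tilde\eta$. Equation (\ref{chi}) gives $\eta$, and so $\Lambda$ and the
$p'_j$, again analytically. Then $\Psi_n^{-1}$ gives $h_1,\dots,h_n$. By
(\ref{cos1}) the point $\Exp(Mu)$ is at proper time $\ell$ from $Y_n$. It lies
to the future of $Y_n$, since otherwise (\ref{triangle}) would give $L>M$. This
determines $h_{n+1}\in\Sigma_+$ and completes the proof.

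When $\kappa$ is restored we have $\chi=1+O(\kappa^{-2})$, and therefore
$(p_j)_\mu=P_\mu(h_j)+O(\kappa^{-1})$ on compact sets of momenta.

\subsection{Fock space}

Composing wave functions with $\Psi_n^{-1}$ and multiplying by the square root
of the Jacobian defines a unitary operator
\be
U_n:{\cal H}^{\otimes n}\to L^2(H_\ell,\,d^3p/2p^0)^{\otimes n}.
\ee
Both measures are Lorentz invariant and $\Psi_n$ is covariant, so the Jacobian
is invariant. Hence $U_n$ turns the deformed Lorentz generators into the
ordinary additive ones, and the total momentum into $\Exp(\sum p_j)$.

For a permutation $\pi$ the operator $U_n^{-1}\pi U_n$ therefore commutes with
the ten charges. This is a unitary action of the permutation group, and it
reduces to the usual one as $\kappa\to\infty$. For $n=2$ the map $\Psi_2$
preserves $u$, $M$ and $\bm\Omega$, so we recover $\tau$. The covariant Fock
space is
\be\label{fock}
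{\cal F}=\bigoplus_{n\geq0}U_n^{-1}\,{\rm Sym}\,L^2(H_\ell)^{\otimes n}
\ \subset\ \bigoplus_{n\geq0}{\cal H}^{\otimes n}.
\ee
Through $U=\bigoplus U_n$ it carries canonical oscillators $b(p)$,
$b^\dagger(p)$. In terms of them the Lorentz charges are the usual bilinears,
and the total momentum is
\be\label{total}
Y=\Exp\left(\int\frac{d^3p}{2p^0}\ p\ b^\dagger(p)\,b(p)\right).
\ee
Up to the factor $\ell/m$, the argument has the form of the free momentum charge
of \cite{FKN}. So that expression, written with the new oscillators, is the
logarithm of the momentum defined by the coproduct.

The construction is compatible with adding a particle. Let $T$ be an operator on
${\cal H}^{\otimes n}$ that acts at each fixed total momentum, in a Lorentz
covariant way. Then
\be\label{spectator}
U_{n+1}\,(T\otimes1)\,U_{n+1}^{-1}=(U_nTU_n^{-1})\otimes1 .
\ee
To see this, note that $U_{n+1}$ is $U_n\otimes1$ followed by the unitary
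induced by (\ref{step}). The latter changes the variables $(Lu',h_{n+1})$ into
$(L\Lambda u',p_{n+1})$. On the set of $p'_j$ with sum $Lu'$ it acts by the
single Lorentz transformation $\Lambda$. This preserves the phase space measure
at fixed sum, so the Jacobian depends only on $(Lu',h_{n+1})$. The Jacobian thus
commutes with $U_nTU_n^{-1}$, and $\Lambda$ intertwines it by covariance. This
proves (\ref{spectator}). In particular, permutations of the first $n$ particles
do not affect the later ones.

\subsection{Interactions that conserve ten charges}

It follows that {\em an operator on $\cal F$ commutes with the ten
$\kappa$-Poincar\'e charges if and only if its image under $U$ is Poincar\'e
invariant on the ordinary Fock space of mass $\ell$}. This describes all
covariant scattering operators, including those that change the number of
particles.

Let us apply this to the first vertex in (\ref{example}). For a two-particle
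wave function $\psi$ put $\hat\psi=\int
d\nu(g)\,d\nu(h)\,\psi(g,h)\,\he_g\he_h$, and define the operator $T$ by
\be\label{T}
\langle\psi,T\psi\rangle=\int\hat\psi^\dagger\hat\psi .
\ee
For $\psi=a\otimes a$ this is the functional $V(a)$ of Section IV, with
$\lambda_1=1$ and $\lambda_2=0$. In the variables (\ref{cm}) the product measure
is $\rho(M)\,d\mu(gh)\,d\Omega/4\pi$, where (see the Appendix)
\be\label{rho}
\rho(M)=\frac{\pi}{c^2\sinh M}\sqrt{1-\frac{c^2}{\cosh^2(M/2)}}\,.
\ee
Let $\Pi$ be the average over $\bm\Omega$. The Fourier mode of $\hat\psi$ is
$\rho\,\Pi\psi$, so (\ref{T}) equals $\int d\mu\,\rho^2|\Pi\psi|^2$, and
\be
T=\rho(M)\,\Pi .
\ee
This operator is bounded, commutes with the ten charges, and satisfies $\tau
T=T$. The operator $U_2TU_2^{-1}$ is given by the same formula.

On $n$ particles the vertex acts as $\binom n2\,T\otimes1$, projected on $\cal
F$. By (\ref{spectator}) its image under $U_n$ is the ordinary two-body
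interaction
\be
\sum_{i<j}\rho(M_{ij})\,\Pi_{ij},
\ee
where $M_{ij}$ is the mass of $p_i+p_j$ and $\Pi_{ij}$ projects on the $s$-wave
of that pair. {\em The vertex that breaks momentum and boost invariance for
commuting modes thus conserves all ten charges on $\cal F$, for every $n$.}

For two particles we can also give a dynamics at finite coupling, by the method
of Bakamjian and Thomas \cite{BT} in its point form. Absorbing the density into
the wave function, write ${\cal H}\otimes{\cal H}$ as the space of square
integrable functions of $u$ with values in
$L^2((2\ell,\infty),dM)\otimes L^2(S^2,d\Omega/4\pi)$. The Lorentz group acts on
$u$, and on $\bm\Omega$ by Wigner rotations. Since $\rho$ decays exponentially,
$v=\sqrt{\rho(M)}$ is a normalizable vector, unlike its undeformed counterpart.
So for $\lambda>0$
\be\label{mass}
M_\lambda=M+\lambda\,|v\rangle\langle v|,\qquad
Y_\lambda=(u\sinh M_\lambda,\ \cosh M_\lambda)
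\ee
are self-adjoint without any renormalization, and $M_\lambda\ge2\ell$. The
operator $M_\lambda$ commutes with $u$, with $\tau$ and with the Lorentz group.
Hence $(Y_\lambda)_\mu$ and the unchanged Lorentz generators form a unitary
representation of the Poincar\'e group, with Hamiltonian $(Y_\lambda)_0$.

We now use two standard theorems \cite{RS}. By the Kato--Rosenblum theorem, two
self-adjoint operators that differ by a trace class operator have complete wave
operators. By the invariance principle, these wave operators do not change if a
smooth function with positive derivative is applied to both operators. For each
$u$ the Hamiltonian is such a function of $M_\lambda$. So the wave operators
exist, are complete, and intertwine the ten free charges with the ten
interacting ones. The standard formula for a perturbation of rank one
\cite{Yafaev} gives the scattering operator
\be\label{Smatrix}
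{\cal S}=1-\frac{2\pi i\lambda\,\rho(M)}{1+\lambda\,\Gamma(M+i0)}\,\Pi,\qquad
\Gamma(z)=\int_{2\ell}^\infty\frac{\rho(M')\,dM'}{M'-z}.
\ee
It is unitary and commutes with the ten charges. Its expansion is ${\cal
S}=1-2\pi i\lambda\,T+O(\lambda^2)$, so its Born term is the $\kappa$-Minkowski
vertex (\ref{T}).

\section{Discussion and conclusions}

We have shown that the Noether charges of the free field on $\kappa$-Minkowski
space do not extend to the interacting field with commuting modes. The five
charges that survive come from ordinary symmetries of the action: phase
rotations, spatial rotations and shifts of $\hat x^0$. In the free theory of
\cite{FKN} Lorentz symmetry is broken only at Planckian momenta, and it can be
repaired by changing the global shape of momentum space. With interactions it is
broken in collisions of arbitrarily slow modes, by effects that vanish as
$\kappa\to\infty$, and no such repair is possible. In particular, invariance of
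an action in the Hopf algebraic sense does not by itself imply conservation
laws.

The symmetry is restored if one deforms the statistics. The Fock space
(\ref{fock}) exists at finite $\kappa$, has the usual counting of states, and
carries interactions that conserve all ten charges. This does not conflict with
the absence of an $R$-matrix. The transposition of particles $j$ and $j+1$ is
allowed to act on all of the first $j+1$ momenta, as it does in the formal
construction of \cite{YZ3}. As there, we have made a choice of bracketing, by
adding each new particle on the right. We claim uniqueness only for two
particles.

Let us also state what we have not done. The classification assumes $m>0$ and
charges of the form (\ref{charge}). It does not cover quadratic charges whose
kernels connect different points of the shell. In Section V the dynamics at
finite coupling is constructed only for two particles, and (\ref{mass}) is one
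possible extension of the vertex off the energy shell. We have not derived it
from an action on $\kappa$-Minkowski space, and we have not addressed crossing
symmetry or locality. The next problem is to find field operators on $\cal F$
whose local interactions produce such scattering operators to all orders.

\appendix
\section{Useful formulas}

The density $\rho$ is the convolution of $d\nu$ on $\Sigma_+$ with itself. By
left invariance of $d\mu$ and (\ref{dot}), in the rest frame of $Y_2$,
\be
\rho(M)=\int_{\Sigma_+} d\nu(g)\,\frac{\delta(Y(g)\cdot Y_2-c)}{2c}
=\int\frac{4\pi|\bP|\,d\omega}{4c^2}\,\delta(c\cosh M-\omega\sinh M-c)
=\frac{\pi|\bP|}{c^2\sinh M}.
\ee
Here $|\bP|$ is given by (\ref{cm}), which yields (\ref{rho}). The measure is
uniform in $\bm\Omega$ by Lorentz invariance.

To expand (\ref{tau}), denote the momenta of $g$ and $h$ by $P$ and $Q$, and
count $m$ as a momentum. Then
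\be
P_0(gh)=P_0\,w(h)+\frac{Q_0+\bP\cdot\mathbf Q}{w(g)},\qquad
\frac{2c}{1+P_4(gh)}=1-\frac12\left(P_0Q_0-\bP\cdot\mathbf Q\right)+\dots,
\ee
and up to terms of fourth order
\be
P_0(g')=Q_0+\bP\cdot\mathbf Q+\frac12\left[Q_0\bP^2-P_0\mathbf Q^2
+(Q_0-P_0)\,\bP\cdot\mathbf Q\right].
\ee
In the bicrossproduct coordinates $k$, $l$, $k'$ of $g$, $h$, $g'$ this becomes
\be
k'_0=l_0+\mathbf k\cdot\mathbf l+\frac12\left[l_0\mathbf k^2-k_0\mathbf l^2
+(k_0+l_0)\,\mathbf k\cdot\mathbf l\right]+\dots,
\ee
which agrees with Eq.~(3.18) of \cite{YZ1} through order $\kappa^{-2}$.

\begin{thebibliography}{99}

\bibitem{MR} S.~Majid and H.~Ruegg, Phys.\ Lett.\ B {\bf 334}, 348 (1994),
hep-th/9405107.

\bibitem{LRZ} J.~Lukierski, H.~Ruegg and W.~J.~Zakrzewski, Annals Phys.\ {\bf
243}, 90 (1995), hep-th/9312153.

\bibitem{AAAMT} A.~Agostini, G.~Amelino-Camelia, M.~Arzano, A.~Marcian\`o and
R.~A.~Tacchi, ``Generalizing the Noether theorem for Hopf-algebra spacetime
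symmetries,'' hep-th/0607221.

\bibitem{FKN} L.~Freidel, J.~Kowalski-Glikman and S.~Nowak, ``Field theory on
$\kappa$-Minkowski space revisited: Noether charges and breaking of Lorentz
symmetry,'' arXiv:0706.3658.

\bibitem{noboost} G.~Amelino-Camelia {\it et al.}, ``A no-pure-boost uncertainty
principle from spacetime noncommutativity,'' arXiv:0707.1863.

\bibitem{AKW} M.~Arzano, J.~Kowalski-Glikman and A.~Walkus, ``Lorentz invariant
field theory on $\kappa$-Minkowski space,'' arXiv:0908.1974.

\bibitem{ABKRU} M.~Arzano, A.~Bevilacqua, J.~Kowalski-Glikman, G.~Rosati and
J.~Unger, ``$\kappa$-deformed complex fields and discrete symmetries,''
arXiv:2011.09188.

\bibitem{BKW} A.~Bevilacqua, J.~Kowalski-Glikman and W.~Wi\'slicki,
``$\kappa$-deformed complex scalar field: conserved charges, symmetries and
their impact on physical observables,'' arXiv:2201.10191.

\bibitem{MSA} A.~Moia, S.~Stocchetti and G.~Amelino-Camelia, ``Relativistic
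time-commutative dynamics with $\kappa$-plane noncommutativity,''
arXiv:2607.15261.

\bibitem{FK} L.~Freidel and J.~Kowalski-Glikman, ``$\kappa$-Minkowski space,
scalar field, and the issue of Lorentz invariance,'' arXiv:0710.2886.

\bibitem{PW} T.~Poulain and J.-C.~Wallet, ``$\kappa$-Poincar\'e invariant
quantum field theories with KMS weight,'' arXiv:1801.02715.

\bibitem{AA} G.~Amelino-Camelia and M.~Arzano, ``Coproduct and star product in
field theories on Lie-algebra non-commutative space-times,'' hep-th/0105120.

\bibitem{DIKN} M.~Daszkiewicz, K.~Imi\l kowska, J.~Kowalski-Glikman and
S.~Nowak, ``Scalar field theory on $\kappa$-Minkowski space-time and Doubly
Special Relativity,'' hep-th/0410058.

\bibitem{AFF} G.~Amelino-Camelia, G.~Fabiano and D.~Frattulillo, ``Total
momentum and other Noether charges for particles interacting in a quantum
spacetime,'' arXiv:2302.08569.

\bibitem{YZ1} C.~A.~S.~Young and R.~Zegers, ``Covariant particle statistics and
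intertwiners of the $\kappa$-deformed Poincar\'e algebra,'' Nucl.\ Phys.\ B {\bf
797}, 537 (2008), arXiv:0711.2206.

\bibitem{YZ2} C.~A.~S.~Young and R.~Zegers, ``Covariant particle exchange for
$\kappa$-deformed theories in 1+1 dimensions,'' arXiv:0803.2659.

\bibitem{YZ3} C.~A.~S.~Young and R.~Zegers, ``On $\kappa$-deformation and
triangular quasibialgebra structure,'' arXiv:0807.2745.

\bibitem{YZ4} C.~A.~S.~Young and R.~Zegers, ``Deformation quasi-Hopf algebras of
non-semisimple type from cochain twists,'' Commun.\ Math.\ Phys.\ {\bf 298}, 585
(2010), arXiv:0812.3257.

\bibitem{FM} G.~Fabiano and F.~Mercati, ``Multiparticle states in braided
lightlike $\kappa$-Minkowski noncommutative QFT,'' arXiv:2310.15063.

\bibitem{HM} K.~Hersent and F.~Mercati, ``UV/IR mixing as an artifact of
non-covariant quantisation,'' arXiv:2606.17964.

\bibitem{AK} M.~Arzano and J.~Kowalski-Glikman, ``Quantum particles in
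non-commutative space-time: an identity crisis,'' arXiv:2212.03703.

\bibitem{CM} S.~Coleman and J.~Mandula, Phys.\ Rev.\ {\bf 159}, 1251 (1967).

\bibitem{RL} G.~Amelino-Camelia, L.~Freidel, J.~Kowalski-Glikman and L.~Smolin,
``The principle of relative locality,'' arXiv:1101.0931.

\bibitem{GM} G.~Gubitosi and F.~Mercati, ``Relative locality in
$\kappa$-Poincar\'e,'' arXiv:1106.5710.

\bibitem{KMT} M.~Kapovich, J.~J.~Millson and T.~Treloar, ``The symplectic
geometry of polygons in hyperbolic 3-space,'' Asian J.\ Math.\ {\bf 4}, 123
(2000).

\bibitem{BT} B.~Bakamjian and L.~H.~Thomas, Phys.\ Rev.\ {\bf 92}, 1300 (1953).

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics
III: Scattering Theory} (Academic Press, 1979), Section XI.3.

\bibitem{Yafaev} D.~R.~Yafaev, {\it Mathematical Scattering Theory: General
Theory} (American Mathematical Society, 1992), Chapter 6.

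\end{thebibliography}

\end{document}
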